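\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\def\d{{\rm d}}
\def\<{\langle}
\def\>{\rangle}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\eps{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Non-resistive MHD from a single energy estimate]{Local existence for the non-resistive MHD equations from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fefferman, McCormick, Robinson and Rodrigo that the viscous, non-resistive magnetohydrodynamics (MHD) equations on $\R^d$ have a unique local solution when $u_0\in H^{s-1+\eps}$ and $B_0\in H^s$, with $s>d/2$ and $0<\eps<1$. The velocity is measured with a time-dependent Fourier weight, and all the a priori bounds then follow from one differential inequality. Neither maximal regularity nor Littlewood--Paley theory is needed.
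\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and magnetic field $B$ of a viscous, perfectly conducting fluid in $\R^d$ satisfy
\begin{subequations}
\label{MHD}
\begin{align}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p&=(B\cdot\nabla)B,\qquad\nabla\cdot u=0,\\
B_t+(u\cdot\nabla)B&=(B\cdot\nabla)u,\qquad\nabla\cdot B=0,
\end{align}
\end{subequations}
with divergence-free data $u(0)=u_0$, $B(0)=B_0$. For $d=2,3$ and $s>d/2$, \citet{FMRR14} solved these equations locally in time when $u_0,B_0\in H^s$, and \citet{CMRR16} treated data in the Besov space $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}$. The result that concerns us is that of \citet{FMRR17}, who showed that $u_0\in H^{s-1+\eps}$ and $B_0\in H^s$ suffice for any $0<\eps<1$. Later \citet{Li18} reached $\eps=0$, with $L^1(0,T;H^{s+1})$ replaced by a larger Chemin--Lerner space, and \citet{Wang26} proved norm inflation for $\eps<0$.

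The difficulty is that the growth of $\|B\|_{H^s}$ is governed by $\|\nabla u\|_{H^s}$, which the energy estimate for $u$ in $H^{s-1+\eps}$ does not control. \citet{FMRR17} bound this quantity in $L^1(0,T)$ separately, using $L^r$ maximal regularity for the Stokes equation with $1<r<2$, and then combine three estimates in a bootstrap argument. \citet{Li18} follows a similar plan using paraproducts and dyadic estimates for the heat equation.

Here we change the energy instead. We apply to $u$ the operator
$$
M_t=(1-\Delta)^{(s-1+\eps)/2}(1-t\Delta)^{(1-\eps)/2},\qquad 0\le t\le1.
$$
At $t=0$ this measures $u$ in $H^{s-1+\eps}$. For $t>0$ it has order $s$, so the viscous dissipation controls $t^{1-\eps}\|\nabla u\|_{H^s}^2$, and the same dissipation absorbs the time derivative of $M_t$. As a result $Y=\|M_tu\|^2+\|B\|_{H^s}^2$ satisfies
$$
\frac{\d Y}{\d t}+\frac12\|\nabla M_tu\|^2\le c\,t^{\eps-1}Y^2.
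$$
Since $t^{\eps-1}$ is integrable, this yields every bound in the theorem (Theorem~\ref{main}). We also include the construction of the solution and the proof of uniqueness, and we prove all the nonlinear estimates that we use.

Time weights are a familiar device. Powers of $t$ appear in the energy estimates of \citet{Hoff95} and \citet{PZZ13} for fluids with rough density, and \citet{FMRR17} use the weight $\sqrt t$ for the linear heat equation. Absorbing the derivative of a time-dependent Fourier multiplier into the dissipation is the method of \citet{FT89} for Gevrey regularity. The commutator estimate \eqref{comm} (with $|\xi|^s$ as the symbol), its proof by Fourier transform, and the scheme of truncating and passing to the limit in $L^2$ come from \citet{FMRR14}. What we add is the choice of $M_t$ and the observation that it closes the estimates for \eqref{MHD} in one step.

Throughout, $d\ge2$, $s>d/2$ (so that $s>1$) and $0<\eps\le1$, and $c$ denotes a constant that depends only on $d$ and $s$. The norm and inner product of $L^2(\R^d)$ are $\|\cdot\|$ and $\<\cdot,\cdot\>$. We set $\<\xi\>=(1+|\xi|^2)^{1/2}$ and
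$$
\widehat{J^rf}=\<\xi\>^r\hat f,\qquad\|f\|_{H^r}=\|J^rf\|,
$$
so that $\|Jf\|^2=\|f\|^2+\|\nabla f\|^2$.

\section{Weighted and bilinear estimates in Sobolev spaces}

\subsection{A time-dependent weight}

The symbol of $M_t$ is
$$
m_t(\xi)=\<\xi\>^{s-1+\eps}(1+t|\xi|^2)^{(1-\eps)/2};
$$
in particular $M_0=J^{s-1+\eps}$ and $M_1=J^s$. We need three of its properties.

\begin{lemma}\label{lem:weight}
For $0<t\le1$, $f\in H^s$ and $\xi,\eta\in\R^d$,
\begin{gather}
\|f\|_{H^{s-1+\eps}}\le\|M_tf\|\le\|f\|_{H^s}\le t^{-(1-\eps)/2}\|M_tf\|,\label{compare}\\
\partial_t\big(m_t(\xi)^2\big)\le|\xi|^2m_t(\xi)^2,\label{dt}\\
m_t(\xi+\eta)\le2^s\big(m_t(\xi)+m_t(\eta)\big).\label{subadd}
\end{gather}
\end{lemma}

\begin{proof}
The inequalities $\max(1,t\<\xi\>^2)\le1+t|\xi|^2\le\<\xi\>^2$ give \eqref{compare}, and
$$
\partial_t\log m_t(\xi)^2=\frac{(1-\eps)|\xi|^2}{1+t|\xi|^2}\le|\xi|^2
$$
gives \eqref{dt}. Finally, $m_t$ is a non-decreasing function of $|\xi|$ with $m_t(2\xi)\le2^sm_t(\xi)$, and $|\xi+\eta|\le2\max(|\xi|,|\eta|)$, which gives \eqref{subadd}.
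\end{proof}

\subsection{Product and commutator estimates}

The following three estimates share one proof. We state them for scalar functions and apply them componentwise.

\begin{lemma}\label{lem:products}
For $0<t\le1$,
\begin{align}
\|M_t(fg)\|&\le c\big(\|f\|_{H^s}\|M_tg\|+\|M_tf\|\|g\|_{H^s}\big),&&f,g\in H^s,\label{prod}\\
\|J^s(f\nabla g)-f\nabla J^sg\|&\le c\|\nabla f\|_{H^s}\|g\|_{H^s},&&f,g\in H^{s+1},\label{comm}\\
\|f\nabla g\|&\le c\|f\|_{H^1}\|g\|_{H^s},&&f\in H^1,\ g\in H^s.\label{low}
\end{align}
In particular, \eqref{prod} with $t=1$ shows that $H^s$ is an algebra.
\end{lemma}

\begin{proof}
In each case the function on the left has Fourier transform bounded at $\zeta$ by
$$
c\int_{\R^d}\sigma(\zeta-\eta,\eta)\,|\hat f(\zeta-\eta)|\,|\hat g(\eta)|\,\d\eta,
$$
where $\sigma(\xi,\eta)$ is the left-hand side of the corresponding line below:
\begin{align*}
m_t(\xi+\eta)&\le c\,m_t(\eta)+c\,m_t(\xi),\\
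\big|\<\xi+\eta\>^s-\<\eta\>^s\big|\,|\eta|&\le c|\xi|\<\eta\>^s+c|\xi|\<\xi\>^s,\\
|\eta|&\le\<\xi\>^{1-s}\<\eta\>^s+\<\xi\>.
\end{align*}
The first line is \eqref{subadd}. For the second, the mean value theorem bounds the left-hand side by $s(2R)^{s-1}|\xi||\eta|\le c|\xi|R^s$, where $R=\max(\<\xi\>,\<\eta\>)$. For the third, the first term on the right is at least $\<\eta\>$ if $|\xi|\le|\eta|$, and the second is at least $\<\eta\>$ otherwise.

Each integral is therefore bounded by a sum of two convolutions. Since $\<\cdot\>^{-s}\in L^2$, the Young and Cauchy--Schwarz inequalities give
$$
\|F*G\|\le\|F\|_{L^1}\|G\|\le c\|\<\cdot\>^sF\|\,\|G\|.
$$
Taking $F$ to be the factor containing $\hat f$ in the first convolution, and the factor containing $\hat g$ in the second, we obtain \eqref{prod}--\eqref{low}.
\end{proof}

\subsection{Stability in $L^2$}

Write $U=(u,B)$ and
$$
N(U)=\big((B\cdot\nabla)B-(u\cdot\nabla)u,\ (B\cdot\nabla)u-(u\cdot\nabla)B\big).
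$$
Let $\PP$ be the Leray projector onto divergence-free fields, acting on each member of a pair. When $u$ and $B$ are divergence free, so is the second member of $N(U)$. Eliminating the pressure as usual, we can therefore write \eqref{MHD} as the case $F=0$ of
\begin{equation}\label{forced}
\partial_tU=(\Delta u,0)+\PP N(U)+F.
\end{equation}
Moreover every term of $N(U)$ has the form $(v\cdot\nabla)w=\nabla\cdot(v\otimes w)$, so the algebra property gives
\begin{equation}\label{Nbound}
\|N(U)\|_{H^{s-1}}\le c\|U\|_{H^s}^2.
\end{equation}

Let $X_T$ be the space of pairs of divergence-free fields with
$$
u\in L^2(0,T;H^s)\cap L^1(0,T;H^{s+1}),\qquad B\in L^\infty(0,T;H^s).
$$
If $U\in X_T$ and $F\in L^1(0,T;L^2)$, then the right-hand side of \eqref{forced} lies in $L^1(0,T;L^2)$, by \eqref{Nbound} and $s>1$. A distributional solution in $X_T$ is thus absolutely continuous from $[0,T]$ into $L^2$. This gives a meaning to its initial value and justifies the calculation in the next lemma, which will provide both convergence of the approximations and uniqueness.

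\begin{lemma}\label{lem:stable}
If $U,\tilde U\in X_T$ solve \eqref{forced} with forces $F,\tilde F\in L^1(0,T;L^2)$, then
$$
\sup_{0\le t\le T}\|U-\tilde U\|\le\Big(\|U(0)-\tilde U(0)\|+\int_0^T\|F-\tilde F\|\,\d t\Big)\exp\Big(\int_0^Ta\,\d t\Big),
$$
where $a=c\big(1+\|u\|_{H^{s+1}}+\|B\|_{H^s}^2\big)$.
\end{lemma}

\begin{proof}
Set $W=(w,b)=U-\tilde U$. Since $\tilde u$ and $\tilde B$ are divergence free,
$$
\<(\tilde u\cdot\nabla)w,w\>=\<(\tilde u\cdot\nabla)b,b\>=\<(\tilde B\cdot\nabla)b,w\>+\<(\tilde B\cdot\nabla)w,b\>=0.
$$
Using $H^s\subset L^\infty$ and \eqref{low} on the remaining terms, we find that for almost every $t$
\begin{align*}
\<N(U)-N(\tilde U),W\>&=\<(b\cdot\nabla)u,b\>-\<(w\cdot\nabla)u,w\>\\
&\qquad+\<(b\cdot\nabla)B,w\>-\<(w\cdot\nabla)B,b\>\\
&\le c\|u\|_{H^{s+1}}\|W\|^2+c\|w\|_{H^1}\|B\|_{H^s}\|b\|\\
&\le\|\nabla w\|^2+a\|W\|^2.
\end{align*}
The viscous term cancels $\|\nabla w\|^2$, so
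$$
\frac12\frac{\d}{\d t}\|W\|^2\le a\|W\|^2+\|F-\tilde F\|\|W\|,
$$
and the result follows from Gronwall's inequality.
\end{proof}

\section{Proof of local existence}

We can now prove the main result. The estimates are carried out on a Fourier truncation of the equations, for which all the manipulations are legitimate.

\begin{theorem}\label{main}
Let $d\ge2$, $s>d/2$ and $0<\eps\le1$, and let $u_0\in H^{s-1+\eps}(\R^d)$ and $B_0\in H^s(\R^d)$ be divergence free. There is a time $T_*>0$, depending only on $d$, $s$, $\eps$ and
$$
K=\|u_0\|_{H^{s-1+\eps}}^2+\|B_0\|_{H^s}^2,
$$
such that \eqref{MHD} has a unique solution with these initial data satisfying
$$
u\in L^\infty(0,T_*;H^{s-1+\eps})\cap L^2(0,T_*;H^{s+\eps})\cap L^1(0,T_*;H^{s+1})
$$
and $B\in L^\infty(0,T_*;H^s)$.
\end{theorem}

The theorem of \citet{FMRR17} is the case $d=2,3$ and $\eps<1$. When $\eps=1$ we have $M_t=J^s$, and the energy estimate below becomes that of \citet{FMRR14}.

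\begin{proof}
Any solution in this class belongs to $X_{T_*}$, so uniqueness follows from Lemma~\ref{lem:stable} with $F=\tilde F=0$. For existence we may assume that $K>0$.

\emph{Truncation.} Let $\PP_n$ be the orthogonal projection of $L^2$ onto the space $V_n$ of divergence-free fields whose Fourier transforms are supported in $\{|\xi|\le n\}$. It is a Fourier multiplier, so it commutes with $M_t$ and $J^s$. Consider
$$
\partial_tU_n=(\Delta u_n,0)+\PP_nN(U_n),\qquad U_n(0)=\PP_n(u_0,B_0).
$$
All Sobolev norms are equivalent on $V_n$, so the right-hand side is locally Lipschitz on $V_n\times V_n$. By Picard's theorem there is a $C^1$ solution $U_n=(u_n,B_n)$, which continues for as long as $\|U_n\|$ stays bounded.

\emph{The energy estimate.} We drop the index $n$ for the moment, and for $t\le1$ in the interval of existence we set
$$
Y(t)=\|M_tu\|^2+\|B\|_{H^s}^2,\qquad D(t)=\|\nabla M_tu\|.
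$$
Then $Y$ is $C^1$ and $Y(0)\le K$. By \eqref{dt}, the equation for $u$, and an integration by parts,
\begin{align*}
\frac{\d}{\d t}\|M_tu\|^2&=\int_{\R^d}\partial_t(m_t^2)\,|\hat u|^2\,\d\xi+2\<M_t\partial_tu,M_tu\>\\
&\le D^2-2D^2+2D\,\|M_t(B\otimes B-u\otimes u)\|.
\end{align*}
By \eqref{prod} and \eqref{compare},
$$
\|M_t(B\otimes B-u\otimes u)\|\le c\|B\|_{H^s}^2+c\|u\|_{H^s}\|M_tu\|\le c\,t^{-(1-\eps)/2}Y.
$$
For the magnetic field we have $\<(u\cdot\nabla)J^sB,J^sB\>=0$. The algebra property, \eqref{comm} and \eqref{compare} therefore give
\begin{align*}
\frac12\frac{\d}{\d t}\|B\|_{H^s}^2&=\<J^s[(B\cdot\nabla)u],J^sB\>-\<J^s[(u\cdot\nabla)B]-(u\cdot\nabla)J^sB,J^sB\>\\
&\le c\|\nabla u\|_{H^s}\|B\|_{H^s}^2\le c\,t^{-(1-\eps)/2}DY.
\end{align*}
Together these show that $Y'+D^2\le c\,t^{-(1-\eps)/2}DY$, and so by Young's inequality
\begin{equation}\label{key}
Y'+\tfrac12D^2\le c_0\,t^{\eps-1}Y^2,\qquad c_0=c_0(d,s).
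\end{equation}

Choose
\begin{equation}\label{Tstar}
T_*=\min\Big\{1,\Big(\frac{\eps}{8c_0K}\Big)^{1/\eps}\Big\}.
\end{equation}
If $t\le T_*$ and $Y\le2K$ on $[0,t]$, then integrating \eqref{key} gives
$$
Y(t)+\frac12\int_0^tD^2\,\d\tau\le K+4c_0K^2\,\frac{T_*^\eps}{\eps}\le\frac{3K}2.
$$
So $Y$ cannot reach $2K$. Since $\|U_n\|^2\le Y$, the solution exists and satisfies this bound on all of $[0,T_*]$. In particular
$$
\int_0^{T_*}\|M_tJu_n\|^2\,\d t\le\int_0^{T_*}(Y+D^2)\,\d t\le5K.
$$
Applying \eqref{compare} to $u_n$ and to $Ju_n$, and using the Cauchy--Schwarz inequality in time for the last line, we obtain
\begin{equation}\label{bounds}
\begin{gathered}
\sup_{0\le t\le T_*}\big(\|u_n\|_{H^{s-1+\eps}}^2+\|B_n\|_{H^s}^2\big)\le2K,\qquad
\int_0^{T_*}\|u_n\|_{H^{s+\eps}}^2\,\d t\le5K,\\
\int_0^{T_*}\|u_n\|_{H^{s+1}}\,\d t\le\int_0^{T_*}t^{-(1-\eps)/2}\|M_tJu_n\|\,\d t\le\Big(\frac{5K}\eps\Big)^{1/2}.
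\end{gathered}
\end{equation}

\emph{Passage to the limit.} The pair $U_n$ solves \eqref{forced} with force $F_n=(\PP_n-\PP)N(U_n)$. The symbol of $\PP_n-\PP$ vanishes for $|\xi|\le n$, so by \eqref{Nbound} and \eqref{bounds}
$$
\int_0^{T_*}\|F_n\|\,\d t\le n^{1-s}\int_0^{T_*}\|N(U_n)\|_{H^{s-1}}\,\d t\le cKn^{1-s}\to0.
$$
Also $U_n(0)\to(u_0,B_0)$ in $L^2$, and by \eqref{bounds} the exponential factor in Lemma~\ref{lem:stable} is bounded independently of $n$. Hence $(U_n)$ is Cauchy in $C([0,T_*];L^2)$. Its limit $U=(u,B)$ is divergence free and takes the given initial data. It satisfies the bounds \eqref{bounds} by Fatou's lemma and the lower semicontinuity of Sobolev norms under $L^2$ convergence.

Finally, the products of two components of $U_n$ converge in $L^1\subset H^{-s}$, uniformly in time. Thus $\PP N(U_n)\to\PP N(U)$ and $\Delta u_n\to\Delta u$ in $C([0,T_*];H^{-s-1})$, and $U$ solves \eqref{forced} with $F=0$.
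\end{proof}

\section*{Conclusion}

The weight $M_t$ puts the smoothing of the velocity into the energy itself, so no separate theory of the Stokes equation is required, and it gives the explicit existence time \eqref{Tstar}. The assumption $\eps>0$ enters only through the integrability of $t^{\eps-1}$. The argument does not reach the endpoint $\eps=0$ treated by \citet{Li18}, where the $L^1(0,T;H^{s+1})$ bound fails even for the heat equation \citep{FMRR17}. It would be interesting to know whether a time-dependent weight on $B$ as well as on $u$ leads to an equally short proof in that case.

\end{document}
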